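# A DIRECT PROOF OF THE PCF THEOREM FOR WEAKLY SATURATED IDEALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shelah's pcf theorem for $\prod_{i<\kappa}\lambda_i/I$, where $I$ is $\theta$-weakly saturated, $\liminf_I\lambda_i\ge\theta$, and the product is $\theta^+$-directed. It uses no universal or obedient sequences, no exact upper bounds and no elementary submodels. It yields a generator for every possible cofinality, including $\theta^+$, where the original proof needs a further assumption. The classical case $\kappa<\min\lambda_i$ is included.

## §0 Introduction

The pcf theorem describes the cofinalities of the ultraproducts of a sequence of regular cardinals. Each possible cofinality $\lambda$ has a generator $B_\lambda$, and the cofinality of an ultraproduct is the first $\lambda$ whose generator lies in the ultrafilter. There is a largest possible cofinality, and it is the cofinality of the whole product.

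For $\kappa<\min\lambda_i$ this is proved in [Sh-g]; see also [BM], [Kj], [AM]. In [Sh506] Shelah replaced the bound on $\kappa$ by weak saturation of an ideal, in the form $(*)$ of 1.1 below. From $(*)$ he obtained a weak version of the theorem, in which $\lambda$ sets take the place of $B_\lambda$. He obtained the full version when, in addition, the product is $\theta^{++}$-directed or there is a continuity condition for $(\theta^+,\theta)$ ([Sh506, 2.12]). We prove the full version from $(*)$ alone. The additional case is $\lambda=\theta^+$, but our main purpose is the proof.

The usual route to a generator starts with a universal sequence of length $\lambda$. One modifies it so that its terms dominate certain suprema of earlier terms, and then shows that it has an exact upper bound, or that an associated chain of sets stabilizes. Ahmed [Ah] carries this out for ideals, under a hypothesis stronger than weak saturation, by extending the trichotomy theorem. Golshani [Go] has recently derived the bounds at $\aleph_\omega$ from $2^{\aleph_0}<\aleph_\omega$ while bypassing generators.

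Here is our route. Suppose the product is $\lambda$-directed modulo $J$, and let $K$ be the ideal of sets on which its cofinality modulo $J$ is at most $\lambda$. In 1.4 we see that the product is $\lambda^+$-directed modulo $K$. The point of the proof is that *the suprema need only be bounded modulo $K$*. So $\lambda$ of them can be bounded at once, and the sets over which they are taken need not cohere (2.1). One recursion (2.2) then shows that $K$ is generated over $J$ by a single set (2.3). In §3 we iterate this. Ultrafilters enter only at the end, to identify the ideals obtained.

Several ingredients are borrowed.

- The argument for 1.4 is that of [Sh506, 1.5, 1.7]. Its statement has a pointwise counterpart, for countable $\mathfrak a$ with $2^{\aleph_0}<\min\mathfrak a$, in [Go, Lemma 1.2].
- Claim 2.1 is a weak form of Shelah's theorem on stationary sets in $I[\lambda]$. Its second case uses his club guessing ([Sh-g, III §2]) and his way of copying a guessing sequence into $\lambda$ ([Sh420, §1]; compare [AM, Lemma 2.19]). We include the proofs.
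- A recursion through $\lambda$-sequences ending in too many disjoint sets is used in [Sh506, 2.8] for the weak version.
- The finite maxima in §3 are standard; see [Sh506, 2.13(7)].

What we add is Lemma 2.2 and the deduction of 2.3 from it. No result of pcf theory is assumed.

## §1 Basic bounds

**Notation 1.0:** Fix infinite regular cardinals $\bar\lambda=\langle\lambda_i:i<\kappa\rangle$ and a proper ideal $I$ on $\kappa$. Put $\Pi=\prod_{i<\kappa}\lambda_i$. Other ideals on $\kappa$ may be improper. A set is $J$-*positive* if it is not in $J$. We write $J+B$ for the ideal generated by $J$ and $B$, and $A\subseteq_JB$ for $A\setminus B\in J$.

For ordinal functions on $\kappa$ let $[f<g]=\{i:f(i)<g(i)\}$, and similarly for $\le$. Then "$f\le_Jg$ on $A$" means $A\cap[g<f]\in J$, and "$f<_Jg$ on $A$" means $A\cap[g\le f]\in J$. We omit $A$ when it is $\kappa$. Suprema and maxima of functions are pointwise.

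We call $\Pi/J$ $\lambda$-*directed* if every subset of $\Pi$ of size $<\lambda$ has a $\le_J$-upper bound in $\Pi$. A family $\mathcal F\subseteq\Pi$ is $J$-*cofinal on* $A$ if each $u\in\Pi$ is $\le_J$ some $f\in\mathcal F$ on $A$.

**Definition 1.1:** Let $\theta$ be an infinite cardinal. Condition $(*)$ is the conjunction of:

- (i) there are no $\theta$ pairwise disjoint $I$-positive sets, that is, $\operatorname{wsat}(I)\le\theta$;
- (ii) $\{i:\lambda_i\le\mu\}\in I$ for every $\mu<\theta$, that is, $\liminf_I\bar\lambda\ge\theta$;
- (iii) $\Pi/I$ is $\theta^+$-directed.

**Remark 1.1A:** (1) This is the hypothesis of [Sh506, 1.5]. It holds whenever $\operatorname{wsat}(I)\le\theta<\min\bar\lambda$. (A finite $\theta$ would make $\Pi/I$ a finite product of linear orders, for which the theorem is immediate.)

(2) By (ii) and the regularity of the $\lambda_i$, the supremum of fewer than $\theta$ members of $\Pi$ agrees with a member of $\Pi$ outside a set in $I$. So statements about bounds modulo an ideal containing $I$ apply to such suprema too. The suprema themselves are always taken exactly, at every coordinate.

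**Context 1.2:** Until the end of §2 we assume (i) and (ii). We fix a regular $\lambda>\theta$ and an ideal $J\supseteq I$ such that $\Pi/J$ is $\lambda$-directed. Let
$$K=\{A\subseteq\kappa:\ \text{some }\mathcal F\subseteq\Pi\text{ of size }\le\lambda\text{ is }J\text{-cofinal on }A\}.$$

**Fact 1.3:**

1. $K$ is an ideal containing $J$.
2. If $\mathcal F\subseteq\Pi$ has size $\le\lambda$, there is a $<_J$-increasing $\langle f_\alpha:\alpha<\lambda\rangle$ in $\Pi$ such that every member of $\mathcal F$ is $\le_J$ some $f_\alpha$.
3. Given at most $\lambda$ members of $K$, some $<_J$-increasing $\lambda$-sequence in $\Pi$ is $J$-cofinal on each of them.

*Proof:* (1) For the union of two sets use the functions $\max(f,f')$, with $f,f'$ from the two witnessing families. The rest is immediate.

(2) Let $\mathcal F\subseteq\{u_\alpha:\alpha<\lambda\}\subseteq\Pi$. Choose $f_\alpha$ as a $\le_J$-bound of $\{u_\alpha\}\cup\{f_\beta+1:\beta<\alpha\}$.

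(3) Apply (2) to the union of the witnessing families. $\blacksquare_{1.3}$

**Lemma 1.4:** *$\Pi/K$ is $\lambda^+$-directed.*

*Proof:* Otherwise, by 1.3(2), some $<_J$-increasing $\langle f_\alpha:\alpha<\lambda\rangle$ in $\Pi$ has no $\le_K$-bound in $\Pi$. We choose $u_\xi\in\Pi$ and $\alpha_\xi<\lambda$ by recursion on $\xi<\theta$.

Let $g_\xi=\sup_{\zeta<\xi}u_\zeta$. It is not a $\le_K$-bound, so there is $\alpha_\xi$ with $A_\xi=[g_\xi<f_{\alpha_\xi}]\notin K$. In particular $\{f_\beta:\beta<\lambda\}$ is not $J$-cofinal on $A_\xi$. So we can choose $u_\xi$ with
$$A_\xi\cap[f_\beta<u_\xi]\notin J\qquad\text{for all }\beta<\lambda .$$

Now take $\beta<\lambda$ above all the $\alpha_\xi$. Then $A_\xi\subseteq_J[g_\xi<f_\beta]$ and $u_\xi\le g_{\xi+1}$, so each of the sets
$$\{i:g_\xi(i)<f_\beta(i)<g_{\xi+1}(i)\}\qquad(\xi<\theta)$$
is $J$-positive. These sets are pairwise disjoint, since $g_\xi(i)$ is nondecreasing in $\xi$. This contradicts (i). $\blacksquare_{1.4}$

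## §2 Normality

We want to show that $K=J+B$ for some $B$. The first claim concerns only ordinals. It supplies the sets over which we shall take suprema.

**Claim 2.1:** *Let $\tau<\lambda$ be infinite and regular. There is $\mathcal P\subseteq[\lambda]^{<\tau}$ of size $\le\lambda$ with the following property. For every $F:\mathcal P\to\lambda$ there is a $\subseteq$-increasing sequence $\langle a_\xi:\xi<\tau\rangle$ in $\mathcal P$ such that each $a_{\xi+1}$ contains an ordinal $\ge F(a_\xi)$.*

*Proof:* **Case 1:** $\tau=\aleph_0$ or $\lambda\le\tau^{++}$.

Here $[\lambda]^{<\tau}$ has a $\subseteq$-cofinal subfamily $\mathcal P$ of size $\lambda$. For $\tau=\aleph_0$ take all finite sets. Otherwise start with the ordinals below $\tau$, which are cofinal in $[\tau]^{<\tau}$. To pass from $\mu$ to $\mu^+$, copy the family for $\mu$ onto each $\gamma\in[\mu,\mu^+)$ by a bijection, and take the union.

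Given $F$, choose $a_\xi\in\mathcal P$ to cover $\bigcup_{\zeta<\xi}(a_\zeta\cup\{F(a_\zeta)\})$.

**Case 2:** $\tau>\aleph_0$ and $\sigma:=\tau^{++}<\lambda$.

First we find a family $\mathcal G$ of at most $\sigma$ subsets of $\sigma$, each of order type $\tau$, such that every club of $\sigma$ includes one of them. For each $\beta<\sigma$ of cofinality $\tau$ fix a club $c_\beta$ of $\beta$ of order type $\tau$. For a club $E\subseteq\sigma$ let $\mathcal G_E$ consist of those sets $c_\beta\cap E$ which have order type $\tau$.

If no $\mathcal G_E$ works, there are decreasing clubs $E_\nu$ $(\nu<\tau^+)$ such that $E_{\nu+1}$ includes no member of $\mathcal G_{E_\nu}$. Let $\beta$ be a limit point of $\bigcap_\nu E_\nu$ of cofinality $\tau$. Each $c_\beta\cap E_\nu$ is a club of $\beta$, hence belongs to $\mathcal G_{E_\nu}$. So these subsets of $c_\beta$ decrease strictly for $\tau^+$ steps, although $|c_\beta|=\tau$. Thus $\mathcal G$ exists.

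Let $\mathcal Q$ be the set of proper initial segments of members of $\mathcal G$, so $|\mathcal Q|\le\sigma$. For each $\delta<\lambda$ of cofinality $\sigma$ fix an increasing continuous cofinal map $e_\delta:\sigma\to\delta$. Put
$$\mathcal P=\{e_\delta[q]:\ \delta<\lambda,\ \operatorname{cf}\delta=\sigma,\ q\in\mathcal Q\}.$$

Given $F$, use $|\mathcal Q|\le\sigma<\lambda$ to build an increasing continuous $e:\sigma\to\lambda$ such that
$$e(j+1)>F(e[q])\quad\text{whenever } q\in\mathcal Q,\ q\subseteq j+1\text{ and }e[q]\in\mathcal P.$$
Let $\delta=\sup e[\sigma]$. The maps $e$ and $e_\delta$ agree on a club of $\sigma$. This club includes a member of $\mathcal G$, which we list increasingly as $\langle j_\xi:\xi<\tau\rangle$. Then $a_\xi=\{e(j_\zeta):\zeta\le\xi\}$ belongs to $\mathcal P$, and $e(j_{\xi+1})\ge e(j_\xi+1)>F(a_\xi)$. $\blacksquare_{2.1}$

Call a family $\mathcal C\subseteq K$ *avoiding* if for every $X\in K$ some member of $\mathcal C$ is disjoint from $X$.

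**Lemma 2.2:** *Let $\tau\le\theta$ be infinite and regular, and let $\mathcal C_\xi$ $(\xi<\tau)$ be avoiding families. Then there are a $\subseteq$-increasing sequence $\langle X_\xi:\xi<\tau\rangle$ in $K$ and sets $C_\xi\in\mathcal C_\xi$ such that $C_\xi\subseteq_JX_{\xi+1}\setminus X_\xi$ for all $\xi<\tau$.*

*Proof:* Take $\mathcal P$ from 2.1. By recursion on $\xi<\tau$ we choose sequences $\bar f^\xi=\langle f^\xi_\alpha:\alpha<\lambda\rangle$ in $\Pi$. At stage $\xi$ put
$$h^\xi_a=\sup\{f^\zeta_\alpha:\ \zeta<\xi,\ \alpha\in a\}\qquad(a\in\mathcal P).$$
There are at most $\lambda$ of these functions, each a supremum of fewer than $\theta$ members of $\Pi$. Choose in turn:

- (a) $g_\xi\in\Pi$ such that $[g_\xi<h^\xi_a]\in K$ for every $a\in\mathcal P$, by 1.4;
- (b) for each $a\in\mathcal P$, a set $C^\xi_a\in\mathcal C_\xi$ disjoint from $[g_\xi<h^\xi_a]$;
- (c) a $<_J$-increasing $\bar f^\xi$ which is $J$-cofinal on $C^\xi_a$ for every $a\in\mathcal P$, by 1.3(3).

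After the recursion let $g\in\Pi$ be a $\le_J$-bound of $\{g_\xi:\xi<\tau\}$. By (c) applied to $g+1$, and since $\tau<\lambda=\operatorname{cf}\lambda$, each $a\in\mathcal P$ has an ordinal $F(a)<\lambda$ such that

$$g<_Jf^\xi_\beta\ \text{ on }C^\xi_a\qquad\text{for all }\xi<\tau\text{ and }F(a)\le\beta<\lambda.\tag{$\otimes$}$$

Let $\langle a_\xi:\xi<\tau\rangle$ be given by 2.1 for this $F$, and put
$$X_\xi=[g<h^\xi_{a_\xi}],\qquad C_\xi=C^\xi_{a_\xi}.$$
The $a_\xi$ increase, so the functions $h^\xi_{a_\xi}$ are pointwise nondecreasing in $\xi$ and the $X_\xi$ increase.

We have $X_\xi\subseteq_J[g_\xi<h^\xi_{a_\xi}]$. Hence $X_\xi\in K$ by (a), and $C_\xi\cap X_\xi\in J$ by (b). Finally, $a_{\xi+1}$ contains some $\beta\ge F(a_\xi)$. Then $f^\xi_\beta\le h^{\xi+1}_{a_{\xi+1}}$, so $(\otimes)$ gives $C_\xi\subseteq_JX_{\xi+1}$. $\blacksquare_{2.2}$

**Conclusion 2.3:** *$K=J+B$ for some $B\in K$.*

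*Proof:* Suppose not. Then every member of $K$ is disjoint from some member of $K\setminus J$, so $K\setminus J$ is avoiding. If $\theta$ is regular, apply 2.2 with $\tau=\theta$ and all $\mathcal C_\xi=K\setminus J$. The sets $X_{\xi+1}\setminus X_\xi$ contradict (i).

Now let $\theta$ be singular. For an infinite cardinal $\rho<\theta$, let $\mathcal D_\rho$ consist of the members of $K$ which include $\rho$ pairwise disjoint $J$-positive sets.

We check that $\mathcal D_\rho$ is avoiding. Given $Y\in K$, the family $\{C\in K\setminus J:C\cap Y=\emptyset\}$ is avoiding, because $K$ is closed under union with $Y$. Apply 2.2 with $\tau=\rho^+$ and every $\mathcal C_\xi$ equal to this family. Then $X_\rho\setminus Y\in K$ includes the disjoint $J$-positive sets $C_\xi\cap(X_{\xi+1}\setminus X_\xi)$ for $\xi<\rho$. So it is a member of $\mathcal D_\rho$ disjoint from $Y$.

Take infinite cardinals $\rho_\xi<\theta$ $(\xi<\operatorname{cf}\theta)$ with supremum $\theta$. Apply 2.2 with $\tau=\operatorname{cf}\theta$ and $\mathcal C_\xi=\mathcal D_{\rho_\xi}$. Each $X_{\xi+1}\setminus X_\xi$ includes $\rho_\xi$ pairwise disjoint $J$-positive sets. Together these are $\theta$ such sets, contradicting (i). $\blacksquare_{2.3}$

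## §3 The pcf theorem

**Definition 3.1:** Let $D$ range over the ultrafilters on $\kappa$ disjoint from $I$. Put
$$\operatorname{pcf}_I(\bar\lambda)=\{\operatorname{cf}(\Pi/D):D\},\qquad J_{<\lambda}=\{A\subseteq\kappa:\ \operatorname{cf}(\Pi/D)<\lambda\text{ whenever }A\in D\},$$
and $J_{\le\lambda}=J_{<\lambda^+}$.

**Theorem 3.2:** *Assume $(*)$. There are sets $B_\lambda\subseteq\kappa$, for $\lambda\in\operatorname{pcf}_I(\bar\lambda)$, such that:*

1. *For every infinite cardinal $\lambda$, the ideal $J_{<\lambda}$ is generated by $I$ and the $B_\mu$ with $\mu<\lambda$, and $\Pi/J_{<\lambda}$ is $\lambda$-directed.*
2. *If $\lambda\in\operatorname{pcf}_I(\bar\lambda)$, then $J_{\le\lambda}=J_{<\lambda}+B_\lambda$ and $B_\lambda\notin J_{<\lambda}$. For every $A\in J_{\le\lambda}\setminus J_{<\lambda}$, the product $\prod_{i\in A}\lambda_i/J_{<\lambda}$ has true cofinality $\lambda$.*
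3. *$\operatorname{cf}(\Pi/D)=\min\{\lambda:B_\lambda\in D\}$ for every ultrafilter $D$ disjoint from $I$.*
4. *$\operatorname{pcf}_I(\bar\lambda)$ has a largest element, and this element is $\operatorname{cf}(\Pi/I)$.*

*Proof:* **The construction.** By recursion on infinite cardinals $\lambda$ we choose $B_\lambda$ so that $\Pi/(J_\lambda+B_\lambda)$ is $\lambda^+$-directed. Here $J_\lambda$ denotes the ideal generated by $I$ and the $B_\mu$ with $\mu<\lambda$. At stage $\lambda$, the earlier stages show that $\Pi/J_\lambda$ is $\lambda$-directed.

- If $\lambda\le\theta$, take $B_\lambda=\emptyset$, using (iii).
- If $\lambda>\theta$ is singular, take $B_\lambda=\emptyset$. To bound $\lambda$ functions, split them into $\operatorname{cf}\lambda$ smaller families, bound each family, and bound the bounds.
- If $\lambda>\theta$ is regular, apply §§1–2 with $J=J_\lambda$. By 2.3 choose $B_\lambda$ with $K=J_\lambda+B_\lambda$, taking $B_\lambda=\emptyset$ if $K=J_\lambda$. The required directedness is 1.4.

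Let $\mathfrak c=\{\lambda:B_\lambda\ne\emptyset\}$. Each $\lambda\in\mathfrak c$ is regular and has $B_\lambda\notin J_\lambda$. By 1.3(3), fix a $<_{J_\lambda}$-increasing sequence $\langle s^\lambda_\alpha:\alpha<\lambda\rangle$ in $\Pi$ which is $J_\lambda$-cofinal on $B_\lambda$.

For $\lambda>|\Pi|$ some $g\in\Pi$ bounds all of $\Pi$ modulo $J_\lambda$, including $g+1$, so $\kappa\in J_\lambda$. Thus finitely many $B_\mu$, $\mu\in\mathfrak c$, cover $\kappa$ modulo $I$. Let $\lambda^*$ be the largest index among them. Since $J_\lambda$ is improper for $\lambda>\lambda^*$, we have $\lambda^*=\max\mathfrak c$.

**Ultrafilters.** An ultrafilter $D$ disjoint from $I$ contains some $B_\lambda$; take $\lambda$ least. Then $D\cap J_\lambda=\emptyset$, so $\langle s^\lambda_\alpha:\alpha<\lambda\rangle$ is increasing and cofinal in $\Pi/D$. Hence $\operatorname{cf}(\Pi/D)=\lambda$. Conversely, for each $\lambda\in\mathfrak c$ some ultrafilter contains $B_\lambda$ and is disjoint from $J_\lambda$. So $\mathfrak c=\operatorname{pcf}_I(\bar\lambda)$, and (3) holds.

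By (3), $\operatorname{cf}(\Pi/D)\ge\lambda$ if and only if $D\cap J_\lambda=\emptyset$. A set lies in an ultrafilter disjoint from $J_\lambda$ if and only if it is not in $J_\lambda$. Therefore $J_{<\lambda}=J_\lambda$. This gives (1) and (2), with true cofinality witnessed by the restrictions of the $s^\lambda_\alpha$ to $A$.

**Cofinality.** Let $\mathcal F$ consist of the maxima of finitely many functions $s^\lambda_\alpha$, where $\lambda\in\mathfrak c$ and $\alpha<\lambda$. Then $|\mathcal F|\le\lambda^*$. Given $u\in\Pi$, consider the ideal
$$L=\{A\subseteq\kappa:\ u\le_If\text{ on }A\text{ for some }f\in\mathcal F\}\supseteq I.$$
We show that $B_\lambda\in L$ by induction on $\lambda\in\mathfrak c$. The induction hypothesis gives $J_\lambda\subseteq L$. For some $\alpha$ we have $B_\lambda\subseteq_{J_\lambda}[u\le s^\lambda_\alpha]$, and the last set is in $L$. So $B_\lambda\in L$.

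It follows that $\kappa\in L$. Thus $\mathcal F$ is cofinal in $\Pi/I$, and $\operatorname{cf}(\Pi/I)\le\lambda^*$. A family cofinal in $\Pi/I$ is cofinal in every $\Pi/D$, which gives the reverse inequality and (4). $\blacksquare_{3.2}$

**Conclusion 3.3:** *Clauses (1)–(4) of 3.2 hold for every proper ideal $I$ if $\aleph_0\le\kappa<\min\bar\lambda$.*

*Proof:* Let $\theta=\kappa^+$ and $Z=\{i:\lambda_i=\theta\}$. Conditions (i) and (ii) hold, and they are all that §§1–2 need. Taking suprema shows that $\Pi/I$ is $\theta$-directed and $\Pi/(I+Z)$ is $\theta^+$-directed.

If $Z\in I$, then 3.2 applies. Otherwise repeat its proof with one change: at stage $\theta$ take $B_\theta=Z$, and let $s^\theta_\alpha$ be the constant function $\alpha$. These functions are cofinal on $Z$ because $|Z|<\theta$. $\blacksquare_{3.3}$

## §4 Remarks on the hypotheses

**Discussion 4.1:** Theorem 3.2 says that, under $(*)$, the ideal $I$ satisfies the pcf theorem for $(\bar\lambda,\theta^+)$ in the sense of [Sh506, 2.11(1)]. It contains the conclusions of 1.5, 1.6, 1.8, 1.9, 2.8, 2.10(2) and 2.12(1),(2) of that paper. We have not treated its §3, on cardinalities of reduced products and Boolean algebras, or the variants in its §4.

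**Discussion 4.2:** The extra assumption of [Sh506, 2.12(2)] provides a coherent guessing system on $\theta^+$. Lemma 2.2 asks only for the family of 2.1. For regular $\theta$ and $\lambda=\theta^+$, any cofinal subfamily of $[\theta^+]^{<\theta}$ of size $\theta^+$ will do. For singular $\theta$, the proof of 2.3 uses 2.1 only for regular $\tau<\theta$. This is why $\theta^+$ needs no special treatment.
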